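\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}{\z@}%
  {1.25ex \@plus1ex \@minus.2ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother

\newcommand*\Z{\mathbf Z}
\newcommand*\R{\mathbf R}
\newcommand*\cH{\mathcal H}
\newcommand*\cC{\mathcal C}
\newcommand*\cQ{\mathcal Q}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\Alt{Alt}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\lcm{lcm}
\DeclareMathOperator\Lsurf{L}

\newtheorem{Theorem}{Theorem}
\newtheorem{ExternalTheorem}{Theorem}
\renewcommand\theExternalTheorem{\Alph{ExternalTheorem}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title{Maximal subgroups and alternating groups in $\cH(2)$}
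\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every primitive square-tiled surface in the stratum $\cH(2)$, we find
all the subgroups of $\SL(2,\Z)$ containing its Veech group, and the
permutation group that $\SL(2,\Z)$ induces on its orbit. This group is
alternating or symmetric, or it contains a product of three alternating
groups with index $6$ or $24$.
\end{abstract}

\maketitle

{\small Keywords: congruence problem, Veech group, square-tiled surfaces,
primitive permutation groups}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \textbf{square-tiled surface} is a finite connected cover of $\R^2/\Z^2$,
branched at most over the origin, together with the pull-back of $dz$. It
lies in the stratum $\cH(2)$ when this form has a single zero, of order two,
and it is \textbf{primitive} when its periods generate $\Z^2$. The group
$\SL(2,\Z)$ permutes the primitive surfaces with $n$ squares. The stabiliser
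of such a surface is its Veech group, and uniformises a Teichm\"uller curve.

The congruence problem asks whether the action on an orbit factors through
some $\SL(2,\Z/N\Z)$. In this paper we answer the more general question:
through which group does it factor?

\paragraph{Earlier results in $\cH(2)$.}
The orbits were classified by Hubert--Leli\`evre \cite{HL1} for prime $n$
and by McMullen \cite{Mc} in general. They were counted by
Eskin--Masur--Schmoll \cite{EMS} and Leli\`evre--Royer \cite{LR}. Put
$J(n)=n^2\prod_{p\mid n}(1-p^{-2})$, the product being over primes.

\begin{ExternalTheorem}\label{thm:orbits}
For even $n\geqslant4$ the primitive $n$-square-tiled surfaces in $\cH(2)$
form one orbit $C_n$, and for odd $n\geqslant5$ two orbits $A_n$ and $B_n$.
Moreover
\[
|A_n|=\tfrac3{16}(n-1)J(n),\quad |B_n|=\tfrac3{16}(n-3)J(n),\quad
|C_n|=\tfrac38(n-2)J(n).
\]
\end{ExternalTheorem}

For $n=3$ there is one orbit, of three surfaces, with stabilisers conjugate
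to the theta group $\Theta$. We assume $n\geqslant4$ throughout.

Extending an example of Schmith\"usen \cite{Sch}, Hubert and Leli\`evre
\cite{HL2} showed that the stabilisers are then noncongruence subgroups; for
odd $n$ they assumed the formulae above, which were still conjectural.
The strongest result we know of in this direction is due to
Weitze-Schmith\"usen \cite[Theorem 3]{WS}.

\begin{ExternalTheorem}\label{thm:WS}
The stabiliser of a surface in $B_n$ maps onto $\SL(2,\Z/N\Z)$ for all $N$.
The stabiliser of a surface in $A_n$ or $C_n$ has an image of index $3$ in
$\SL(2,\Z/N\Z)$, where $N$ is its level.
\end{ExternalTheorem}

The index $3$ reflects an invariant partition of $A_n$ and of $C_n$ into
three \textbf{classes}, recalled in \S\,\ref{sec:classes}. Block systems of
this kind are studied by Jeffreys and Matheus \cite[\S\,3]{JM}. We regard
$B_n$ as a single class.

\paragraph{Statement of results.}
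Theorem \ref{thm:WS} describes the congruence subgroups that contain a
stabiliser. Our first result describes all the subgroups that contain it.

\begin{Theorem}\label{thm:maximal}
Let $n\geqslant4$. The stabiliser of a surface in $B_n$ is a maximal subgroup
of $\SL(2,\Z)$. If $\Gamma$ is the stabiliser of a surface in $A_n$ or $C_n$,
exactly one subgroup lies strictly between $\Gamma$ and $\SL(2,\Z)$, namely
$\Gamma\cdot\Gamma(2)$, which is conjugate to $\Theta$.
\end{Theorem}

For an orbit $\Omega$, let $G_\Omega$ be the image of $\SL(2,\Z)$ in
$\Sym(\Omega)$, and let $D$ be the cardinality of a class. Let $\cQ$ be the
set of powers $p^k$, $k\geqslant1$, of primes $p\equiv\pm3\bmod8$.

\begin{Theorem}\label{thm:group}
Let $n\geqslant4$.
\begin{enumerate}
\item If $\Omega=B_n$, then $G_\Omega=\Sym(D)$ when $n$ is a square
belonging to $\cQ$, and $G_\Omega=\Alt(D)$ otherwise.
\item If $\Omega=A_n$ or $C_n$, then $G_\Omega$ contains, as a normal
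subgroup, the product $\Alt(D)^3$ of the alternating groups of the classes.
The quotient is $\Sym(4)$ when
\[
n=4,\quad\text{or}\quad n\in\cQ\text{ and }n\equiv1\bmod4,
\quad\text{or}\quad n/2\in\cQ.
\]
In all other cases the quotient is $\Sym(3)$, and if moreover $n\neq8$ then
$G_\Omega=\Alt(D)\wr\Sym(3)$.
\end{enumerate}
\end{Theorem}

For instance $G_{C_4}$ has order $648$, $G_{B_5}=\Alt(9)$,
$G_{A_7}=\Alt(18)\wr\Sym(3)$ and $G_{B_9}=\Sym(81)$. The actions on different
orbits are essentially independent:

\begin{Theorem}\label{thm:joint}
Given finitely many orbits with $n\geqslant5$, any family of even
permutations of their classes is induced by a single matrix of $\SL(2,\Z)$.
\end{Theorem}

In particular, distinct primitive surfaces in $\cH(2)$ with at least five
squares have distinct Veech groups.

\begin{Corollary}\label{cor:quotients}
Let $\Gamma$ be the stabiliser of a surface with $n\geqslant5$, and let $\pi$
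map $\SL(2,\Z)$ onto a finite group of which $\Alt(D)$ is not a composition
factor. Then $\pi(\Gamma)=\pi(\SL(2,\Z))$ in orbit $B_n$, and
$\pi(\Gamma)=\pi(\Gamma\cdot\Gamma(2))$ in orbits $A_n$ and $C_n$.
\end{Corollary}

\begin{proof}
By Theorem \ref{thm:group}, $\ker\pi$ acts nontrivially on the orbit. So
$\Gamma\cdot\ker\pi\neq\Gamma$, and Theorem \ref{thm:maximal} applies.
\end{proof}

\begin{Remark}
Here $D\geqslant6$, while the composition factors of $\SL(2,\Z/N\Z)$ are
cyclic or of the form $\PSL(2,\Z/p\Z)$. So the corollary contains Theorem
\ref{thm:WS} for $n\geqslant5$.
\end{Remark}

\paragraph{Link with other monodromy problems.}
The group $G_\Omega$ is the monodromy group of the map from the Teichm\"uller
curve to the modular curve, and Theorem \ref{thm:maximal} lists the
intermediate covers. Meiri and Puder \cite{MP} studied the analogous question
for Markoff triples modulo a prime. We follow the same classical plan: prove
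primitivity, then apply a theorem of Jordan's type to a power of a parabolic
element. The idea of playing coprime cusp widths against each other comes from
\cite{Sch,HL2,WS}, where it is traced to K\"uhnlein. The new ingredient is a
cusp so wide that every nontrivial quotient of the orbit must fold it.

\section{Background}

\paragraph{Notation.}
Put $T=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$ and
$V=\bigl(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr)$. We write
$a\wedge b$ for the greatest common divisor, $\sigma$ for the sum of divisors
and $\varphi$ for Euler's function. We use the standard equalities
\[
\Gamma(2)=\langle T^2,V^2,-1\rangle,\quad
\Gamma_0(2)=\langle T,V^2\rangle,\quad
\Gamma_0(3)=\langle T,V^3,-1\rangle.
\]
Because of the hyperelliptic involution, $-1$ fixes every surface in $\cH(2)$.

\subsection{Cylinders and cusps}

A surface is encoded by a horizontal and a vertical permutation of its
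squares. We call their cycles \textbf{rows} and \textbf{columns}. If all row
lengths divide $k$, then $T^k$ fixes the surface; the same holds for columns
and $V^k$. A \textbf{cusp} is a $T$-orbit, and its \textbf{width} is its
cardinality. The \textbf{vertical width} of a surface is the cardinality of its
$V$-orbit. Reflection in the diagonal exchanges rows with columns and $T$
with $V$.

We recall the coordinates of \cite{Zo,HL1}. A surface in $\cH(2)$ has one or
two horizontal cylinders. A primitive one-cylinder surface has height $1$.
Its three saddle connections appear in opposite cyclic orders on the two
boundaries. One-cylinder cusps have width $n$, and correspond to triples of
lengths with sum $n$ and no common factor, up to cyclic permutation.

\begin{Lemma}\label{lem:one}
Let $S$ have a single column, and vertical saddle connections of lengths
$\alpha,\beta,\gamma$. Its $V$-orbit contains surfaces
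$S_\alpha,S_\beta,S_\gamma$, fixed respectively by
$T^{n-\alpha},T^{n-\beta},T^{n-\gamma}$, with
$S_\gamma=V^{\pm(\beta+\gamma)}S_\beta$.
\end{Lemma}

\begin{proof}
Reflect in the diagonal. Let the bottom of the cylinder read
$\alpha,\beta,\gamma$ from position $0$, and the top $\alpha,\gamma,\beta$
from position $t$. The two copies of $\alpha$, $\beta$, $\gamma$ are aligned
for $t=0$, $-\gamma$, $\beta$ respectively. When $\alpha$ is aligned, $\alpha$
columns have length $1$, and the other $n-\alpha$ squares are permuted by a
rotation of $\Z/(n-\alpha)\Z$. The same holds for $\beta$ and $\gamma$.
\end{proof}

Two-cylinder surfaces are written $S(h_1,h_2,w_1,w_2,t_1,t_2)$, with
$w_1<w_2$, $h_1w_1+h_2w_2=n$ and $t_i\in\Z/w_i\Z$. This surface is obtained
from the tori $\R^2/\langle(w_i,0),(t_i,h_i)\rangle$ by cutting both along the
segment from $(0,0)$ to $(w_1,0)$ and gluing crosswise. The matrix $T$ adds
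$h_i$ to $t_i$, so the cusp has width
$\lcm\bigl(\frac{w_1}{w_1\wedge h_1},\frac{w_2}{w_2\wedge h_2}\bigr)$.
Following vertical lines downwards gives:

\begin{Lemma}\label{lem:columns}
Let $I=\{0,\dots,w_1-1\}\subset\Z/w_2\Z$. Let $\rho$ act on $I$ by adding
$t_1$ modulo $w_1$, and fix the other points. The columns correspond to the
cycles of $F(x)=\rho(x+t_2)$ on $\Z/w_2\Z$. A cycle with $c$ points, $i$ of
them in $I$, gives a column of length $h_2c+h_1i$.
\end{Lemma}

Following \cite{HL2}, put $\Lsurf(a,b)=S(a-1,1,1,b,0,0)$. Its rows have
lengths $1$ and $b$, and its columns $1$ and $a$. It belongs to $B_n$,
$n=a+b-1$, exactly when $a$ and $b$ are odd.

\subsection{The classes}\label{sec:classes}

The sign of the monodromy of the cover $S\to\R^2/\Z^2$ is a character
$\chi_S$ of $\Z^2$. Its values at $(1,0)$ and $(0,1)$ are the signs of the
horizontal and vertical permutations, and $\chi_{gS}=\chi_S\circ g^{-1}$.
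The surfaces $\Lsurf(a,b)$ show that $\chi_S$ is trivial on $B_n$ and
nontrivial on $A_n$ and $C_n$; this is also a consequence of \cite{Zm}.
Counting rows, and computing the sign of $F$, we get for two-cylinder surfaces
\begin{equation}\label{eq:chi}
\begin{aligned}
\chi_S(1,0)&=(-1)^{n+h_1+h_2},\\
\chi_S(0,1)&=(-1)^{n+w_2+t_1(w_1-1)+t_2(w_2-1)}.
\end{aligned}
\end{equation}

The classes $\Omega_0,\Omega_1,\Omega_2$ of $\Omega=A_n$ or $C_n$ are the sets
where $\chi_S$ equals $1$ at $(1,0)$, $(0,1)$, $(1,1)$ respectively. They are
permuted faithfully by $\SL(2,\Z)/\Gamma(2)\simeq\Sym(3)$. The stabiliser of
$\Omega_0$ is $\Gamma_0(2)$, a conjugate of $\Theta$, and $T$ exchanges
$\Omega_1$ and $\Omega_2$.

Theorem \ref{thm:orbits}, with $J(n)>\frac35n^2$ in general and
$J(n)>\frac45n^2$ for odd $n$, gives for every orbit
\begin{equation}\label{eq:D}
D>(n-1)n^2/20.
\end{equation}
The orbits $C_4$, $A_5$, $B_5$ have $D=3$, $6$, $9$, and all others have $D>9$.

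\subsection{Permutation groups}

The next statement is due to Jordan for $q=1$ \cite[Theorem 13.9]{Wi} and to
Praeger for $q>1$ \cite{Pr}; see also \cite[Theorem 5]{Un}.

\begin{ExternalTheorem}\label{thm:Jordan}
Let a primitive group of degree $D$ contain an element of prime order $P$
with $q$ cycles of length $P$ and $f$ fixed points. The group contains
$\Alt(D)$ in each of the following cases:
\begin{enumerate}
\item $q=1$ and $f\geqslant3$;
\item $1<q<P$, $f>\frac52q-2$, $D\neq9$ and $D\neq\binom c2$, where
$c=q+\frac{P+1}2$.
\end{enumerate}
\end{ExternalTheorem}

We also use a standard consequence of Goursat's lemma. Let a subgroup of a
finite product of nonabelian simple groups project onto each factor. Then it
is the whole product, unless two factors are \textbf{linked}, meaning that the
projection to their product is the graph of an isomorphism. For $D\neq6$,
every automorphism of $\Alt(D)$ comes from $\Sym(D)$.

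\section{Strategy for the proof of Theorem \ref{thm:maximal}}

\subsection{Surfaces with a row of prime length}\label{sec:sigma}

Fix an orbit $\Omega$ and a prime $P$ with $n/2<P<n$, and put $m=n-P$. Let
$\Sigma$ be the set of surfaces in $\Omega$ having a row of length $P$. These
are the surfaces of $\Omega$ of the form
\[
S(h_1,1,w_1,P,t_1,t_2),\qquad h_1w_1=m.
\]
All surfaces of this form are primitive, and their cusps have width
$Pw_1/(w_1\wedge h_1)$. Since $2P>n$, no other cusp has width divisible by $P$.

For odd $n$, formula \eqref{eq:chi} gives these surfaces the signs
$(-1)^{h_1}$ and $(-1)^{t_1(w_1-1)}$. So they belong to $B_n$ exactly when
$h_1$ and $t_1(w_1-1)$ are even. For even $n$ they all belong to $\Omega_0$.

\paragraph{Notation.}
Write $m=2^sm_0$ with $m_0$ odd. Put $q=\sigma(m)$ if $s=0$, and
$q=2^{s-1}\sigma(m_0)$ otherwise.

\begin{Lemma}\label{lem:x}
Some power $x$ of $T$ acts on $\Omega$ with order $P$ and support $\Sigma$. It
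preserves each class. Its number of $P$-cycles is $q$ on $B_n$; on the classes
$\Omega_0,\Omega_1,\Omega_2$ it is $q-\sigma(m_0)$, $q$, $q$ for $A_n$, and
$q$, $0$, $0$ for $C_n$.
\end{Lemma}

\begin{proof}
Take $x=T^{L/P}$ with $L=\lcm(1,\dots,n)$. The exponent is even and prime to
$P$. The matrix $x$ fixes the surfaces outside $\Sigma$, and on $\Sigma$ it
changes only $t_2$. So its cycles are indexed by the pairs $(w_1,t_1)$, of
which there are $\sigma(m)$ in all. This settles the case of even $n$.

Let $n$ be odd. The pairs with $h_1$ odd have $w_1=2^sd$ with $d\mid m_0$,
and each parity of $t_1$ accounts for $q$ of them. The pairs with $h_1$ even,
$w_1$ even and $t_1$ odd number $\sum_{0<i<s}2^{i-1}\sigma(m_0)=q-\sigma(m_0)$.
The remaining pairs, those of $B_n$, number
$\sigma(m_0)+(q-\sigma(m_0))=q$.
\end{proof}

\paragraph{Choice.}
Let $h=1$ for $A_n$ and $C_n$, and $h=2$ for $B_n$. Put
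\[
w=m/h,\qquad a=h\wedge w,\qquad r=w/a.
\]
The surfaces $X(t_1,t_2)=S(h,1,w,P,t_1,t_2)$, with $t_1\in a\Z/w\Z$ and
$t_2\in\Z/P\Z$, form a cusp $\cC\subset\Sigma$ of width $rP$.

\begin{Lemma}\label{lem:widest}
Every other cusp in $\Sigma$ has width less than $rP$, with one exception.
If $\Omega=B_n$ and $w\equiv2\bmod4$, the surfaces
$X'(t_1,t_2)=S(4,1,w/2,P,t_1,t_2)$ form a second cusp $\cC'$ of width $rP$.
\end{Lemma}

\begin{proof}
On $\Sigma$ we have $h\mid h_1$, so $w_1\mid w$. If $w_1=w$, the surface is in
$\cC$. Otherwise $w_1/(w_1\wedge h_1)\leqslant w/2\leqslant r$. Equality
throughout means that $a=2$, $h_1=4$, and $w_1=w/2$ is odd.
\end{proof}

\paragraph{Choice.}
From now on, except in \S\,\ref{sec:joint}, $P$ is the largest prime less
than $n$.

\begin{Lemma}\label{lem:prime}
We have $P>n/2$, $n>4m-6$ and $2q\leqslant P+1$.
\end{Lemma}

\begin{proof}
We need $P>m$, $P>3m-6$ and $P\geqslant2q-1$. Note that $q\leqslant\sigma(m)$,
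and that $m$ is at most the gap between $P$ and the next prime. For
$P\geqslant89693$, Dusart \cite[Proposition 5.4]{Du} bounds this gap by
$P/\log^3P$, whence $\sigma(m)\leqslant m(1+\log m)<P/10$. For smaller $P$, the
list of maximal prime gaps \cite{YP} gives:
\[
\begin{array}{cccccc}
\hline
P\in&[3,7)&[7,23)&[23,89)&[89,523)&[523,89693)\\
\hline
m\leqslant&2&4&6&14&72\\
\sigma(m)\leqslant&3&7&12&28&195\\
\hline
\end{array}
\]
This proves everything except the last inequality for $P=3,7,11$. There
$q=1$ if $P=3$ or $11$, and $q\leqslant4$ if $P=7$.
\end{proof}

\subsection{Strategy}

The subgroups containing a stabiliser correspond to the invariant equivalence
relations $\sim$ on $\Omega$. We call the equivalence classes of such a
relation \textbf{blocks}. A matrix that fixes one surface of a block preserves
the whole block.

Call \textbf{width} of a block the least $k>0$ such that $T^k$ preserves it.
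This number divides the cusp width of each surface in the block. All the
blocks meeting $\cC$ have the same width $\kappa$, a divisor of $rP$.

Suppose that the blocks are not singletons. We show in turn:
\begin{itemize}
\item that $\kappa\neq rP$, because other cusps are too narrow;
\item that $P\nmid\kappa$, because otherwise a power of $V$ would move part
of a block out of $\Sigma$;
\item that each block is a union of classes.
\end{itemize}
The second step needs a computation, which we carry out first.

\section{Leaving $\Sigma$ by a vertical twist}

\begin{Proposition}\label{prn:leave}
Let $\ell$ be a prime divisor of $r$. There are two surfaces $X,X^*\in\cC$,
with the same twist $t_2$ and with twists $t_1$ differing by $\pm w/\ell$, and
an integer $k$, such that $V^kX^*=X^*$ and $V^kX\notin\Sigma$.
\end{Proposition}

Note that $w/\ell$ is a multiple of $a$.

\subsection{Case when $\ell^2$ does not divide $w$}

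Take $X^*=X(0,0)$ and $X=X(w/\ell,0)$. The columns of $X^*$ have lengths $1$
and $h+1$, so $X^*$ is fixed by $V^k$ for $k=(h+1)j$, $j\in\Z$.

The surface $X$ is the torus $\R^2/\Lambda$, where
$\Lambda=\langle(w,0),(w/\ell,h+1)\rangle$, with $P-w$ columns of length $1$
inserted along a vertical unit segment. The surface $V^kX$ is obtained in the
same way from $V^k\Lambda$. Its rows therefore have lengths $o$ and $o+P-w$,
where $o$ is the order of $V^{-k}(1,0)=(1,-k)$ in $\Z^2/\Lambda$.

Now $(1,-k)\equiv(1+jw/\ell,0)$ modulo $\Lambda$. As $w/\ell$ is prime to
$\ell$, we can choose $j$ so that $\ell$ divides $1+jw/\ell$. Then $o<w$, and
$V^kX$ has no row of length $P$.

\subsection{Case when $\ell^2$ divides $w$}

Take $X=X(a,-a)$ and $X^*=X(a+g,-a)$, where $g=w/\ell\geqslant2$.

\paragraph{The columns of $X$.}
The map $F$ of Lemma \ref{lem:columns} fixes the points $a,\dots,w-1$. On the
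other $P-w+a$ points, taken in their natural order, it is the rotation by
$-a$. This rotation is a single cycle: indeed $a=1$, or $a=2$ and $P-w$ is
odd. So $X$ has $\beta=w-a$ columns of length $h+1$, and one of length
\[
W=n-(h+1)\beta.
\]
Each row has exactly $\beta$ squares in the short columns. By Lemma
\ref{lem:prime} we have $n>(h+1)(2w-3)$, so
\begin{equation}\label{eq:W}
W>(h+1)(w-2)\geqslant4.
\end{equation}
If $h=2$, then $n$ is odd and $\beta$ is even, so $W$ is odd.

\paragraph{The columns of $X^*$.}
For $X$, the first return of $F$ to $I$ is the identity if $a=1$, and the
transposition of $0$ and $1$ if $a=2$. For $X^*$ it is the same map followed
by the rotation of $\Z/w\Z$ by $g$. This rotation has $g$ cycles of length
$\ell$. The $g-a$ cycles that avoid $\{0,\dots,a-1\}$ give columns of length
$(h+1)\ell$. The remaining squares form one column, of length
\[
W^*=n-(h+1)\ell(g-a)=W+(h+1)a(\ell-1).
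\]
So $X^*$ is fixed by $V^N$, where $N=\lcm((h+1)\ell,W^*)$.

The integer $W\wedge N$ divides $(h+1)\lcm(\ell,a(\ell-1))$. This last least
common multiple is $2$ if $\ell=2$. If $\ell$ is odd it is $a\ell(\ell-1)$,
and $a\ell^2\mid w$. In both cases it is at most $w-2$, so \eqref{eq:W} shows
that $W\nmid N$.

\paragraph{Twisting $X$.}
Reflection in the diagonal turns $X$ into a surface $Y_{\theta_0}$ of a family
\[
Y_\theta=S(\beta,1,h+1,W,u,\theta),\qquad\theta\in\Z/W\Z,
\]
with $u$ fixed. Since $h+1$ divides $N$, it turns $V^{iN}X$ into
$Y_{\theta_0+iN}$.

We have $u\neq0$. Otherwise all the columns of $Y_{\theta_0}$ would have the
same number of squares in the wide cylinder, whereas these numbers are $a$
and $P-\beta>a$. As $h+1$ is prime, the map $\rho$ of Lemma \ref{lem:columns}
for $Y_\theta$ is thus a cyclic permutation of $I=\{0,\dots,h\}$.

\begin{Lemma}
If $Y_\theta$ has a column of length $P$, then $a\theta\equiv\pm1\bmod W$.
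\end{Lemma}

\begin{proof}
Suppose first that $f=\theta\wedge W>1$. Then $f>h$, as $W$ is odd when $h=2$.
So the points of $I$ lie in distinct cycles of the rotation by $\theta$, and
$\rho$ merges these cycles. One column has the composite length
$(h+1)(W/f+\beta)$, and any other has length $W/f<P$. This is a contradiction.

So $\theta$ is invertible. The first return of $F$ to $I$ is a product of two
$(h+1)$-cycles. If it is not the identity, it is a $3$-cycle, and there is a
single column, of length $n\neq P$. Hence it is the identity, and the lengths
of the columns are the return times to $I$ increased by $\beta$.

Define $j$ by $0<j\leqslant W/2$ and $j\theta\equiv\pm1$. The return times are
$j$, repeated $h$ times, and $W-hj$. A column of length $P>n/2$ is longer than
all the others, so $\beta+W-hj=P$. Since $\beta+W-ha=n-hw=P$, we get $j=a$.
\end{proof}

The lemma applies to $\theta_0$, which is therefore invertible, and it shows
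that $V^{iN}X\in\Sigma$ implies $\theta_0+iN\equiv\pm\theta_0\bmod W$. Suppose
this holds for $i=1$ and $i=2$. As $W\nmid N$, we get $N\equiv-2\theta_0$ and
then $4\theta_0\equiv0$, contradicting $W>4$. So $k=N$ or $k=2N$ is suitable,
and Proposition \ref{prn:leave} is proved.

\section{Maximality of the stabilisers}

We prove Theorem \ref{thm:maximal}. Let $\sim$ be an invariant equivalence
relation on $\Omega$ whose blocks are not singletons.

\subsection{The width $\kappa$ is not $rP$}

Suppose that $\kappa=rP$. By Lemma \ref{lem:widest}, a block meeting $\cC$ lies
in $\cC$, or in $\cC\cup\cC'$ in the exceptional case. It contains at most one
surface of each of these cusps. So we are in the exceptional case, and all
blocks have two elements.

Exchanging the two elements of each block defines an involution $\iota$ that
commutes with $\SL(2,\Z)$. It preserves vertical widths and maps $\cC'$ onto
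$\cC$. As $T$ adds $1$ to $t_2$ on both cusps, $\iota$ adds a constant
$c\in\Z/P\Z$ to $t_2$.

The columns of any $X(t_1,0)$ have lengths dividing $3w$, so its vertical
width divides $3w=\frac32m<n$. If $c\neq0$, then $X'(0,-c)$ has a single
column and vertical width $n$, which is impossible. If $c=0$, consider
$X'(1,0)$. It has one column of length $5w/2$, the others having length $1$.
Its vertical width is $5w/2$, which does not divide $3w$. This is again
impossible.

\subsection{The width $\kappa$ is prime to $P$}

Suppose that $P\mid\kappa$. Then the blocks meeting $\cC$ are contained in
$\Sigma$. Since $\kappa\neq rP$, it divides $rP/\ell$ for some prime
$\ell\mid r$. On $\cC$, the matrix $T^{rP/\ell}$ fixes $t_2$ and adds to $t_1$
an element of order $\ell$ of $\Z/w\Z$.

The surfaces $X$ and $X^*$ of Proposition \ref{prn:leave} are therefore in the
same block. This block is preserved by $V^k$, so it contains
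$V^kX\notin\Sigma$, a contradiction.

\subsection{The blocks are unions of classes}

We now know that $\kappa\mid r$. Since $T^rX(0,t)=X(0,t+r)$, all the surfaces
$X(0,t)$ lie in one block $\Delta$. The matrix $V^{h+1}$ fixes $X(0,0)$, so it
preserves $\Delta$ and every block $V^k\Delta$.

The surface $X(0,w)\in\Delta$ has a single column. It has a vertical saddle
connection of length $h$ across the narrow cylinder, and one of length $1$
across the wide cylinder, joining the two ends of the slit. We apply Lemma
\ref{lem:one} to it, with $(\alpha,\beta,\gamma)=(n-h-1,1,h)$.

\paragraph{Orbits $A_n$ and $C_n$.}
Here $h=1$. The block of $S_\alpha$ is preserved by $T^2$ and $V^2$, hence by
$\Gamma(2)$. This subgroup being normal, it preserves every block.

The orbit has a cusp of odd width: a one-cylinder cusp if $n$ is odd, and
$\cC$ if $n$ is even. So a stabiliser $\Gamma$ is not contained in $\Gamma(2)$,
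and $\Gamma\cdot\Gamma(2)$ has index at most $3$. It is therefore the
stabiliser of a class. Hence the blocks are the classes, or there is only one
block.

\paragraph{Orbit $B_n$.}
Here $h=2$, so $S_\gamma=V^{\pm3}S_\beta$ and these two surfaces are in the
same block. This block is preserved by $T^{n-1}$ and $T^{n-2}$, hence by $T$.
It is also preserved by $V^3$ and $V^n$.

If $3\nmid n$, it is preserved by $T$ and $V$, so it is all of $\Omega$. If
$3\mid n$, it is preserved by $\Gamma_0(3)$, so the normal subgroup $\Gamma(3)$
preserves every block. The block of $\Lsurf(5,n-4)\in B_n$ is then preserved by
$T^3$, $T^{n-4}$, $V^3$ and $V^5$. So it is preserved by $T$ and $V$, and is
all of $\Omega$.

This completes the proof of Theorem \ref{thm:maximal}.

\section{The alternating groups}

\begin{Proposition}\label{prn:alt}
The image of $\Gamma(2)$ in $G_\Omega$ contains the product of the alternating
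groups of the classes.
\end{Proposition}

\begin{proof}
For $C_4$, the element $x$ of Lemma \ref{lem:x} is a $3$-cycle on $\Omega_0$,
and its conjugates generate $\Alt(3)^3$. Assume $n\geqslant5$.

Choose a class on which $x$ has $q$ cycles of length $P$. By Theorem
\ref{thm:maximal}, the stabiliser of this class acts primitively on it. We
check the hypotheses of Theorem \ref{thm:Jordan}.

If $q=1$, then $D\geqslant P+3$ by \eqref{eq:D}. If $q>1$, then $n=10$,
$n=11$ or $n\geqslant13$. In these cases $D>n(2n+3)/4$: use $D\geqslant72$ for
the first two, and \eqref{eq:D} for the others. Lemma \ref{lem:prime} gives
$q\leqslant(P+1)/2\leqslant n/2$. Hence $q<P$, $(P+\frac52)q<D$, $D>9$, and
$\binom c2\leqslant\binom n2<D$.

So the stabiliser of this class, and by conjugation of any class, induces a
group containing $\Alt(D)$. Since $\SL(2,\Z)/\Gamma(2)$ is solvable and
$\Alt(D)$ is perfect, the same is true of $\Gamma(2)$. This settles $B_n$.

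For $A_n$ and $C_n$, let $K$ be the image of $\Gamma(2)$, and let
$K^+=K\cap\Alt(D)^3$. The group $K^+$ is normal in $G_\Omega$. It contains $x$,
which has odd order. It also contains the commutator subgroup of $K$, so it
projects onto each factor.

If $K^+\neq\Alt(D)^3$, two factors are linked. Then any two are linked, because
$G_\Omega$ induces $\Sym(3)$ on the classes. For $D\neq6$, this forces $x$ to
have the same cycle type on $\Omega_0$ and $\Omega_1$, contradicting Lemma
\ref{lem:x}. For $D=6$ the orbit is $A_5$, and $x$ is trivial on $\Omega_0$
but not on $\Omega_1$, which is again a contradiction.
\end{proof}

\section{The signs}

Let $\varepsilon$ be the sign of $T$ on $B_n$, or on $\Omega_0$ for the other
orbits. For $A_n$ and $C_n$, let $\eta$ be the sign of $T^2$ on $\Omega_1$.
Thus $\varepsilon=-1$ when $B_n$, or $\Omega_0$, contains an odd number of
cusps of even width. Likewise $\eta=-1$ when $\Omega_1\cup\Omega_2$ contains an
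odd number of cusps of width divisible by $4$.

\begin{Proposition}\label{prn:signs}
For odd $n$ we have $\varepsilon=-1$ exactly when $n$ is a square in $\cQ$, and
$\eta=-1$ exactly when $n\in\cQ$ and $n\equiv1\bmod4$.

For even $n$ we have $\varepsilon=-1$ exactly when $n=8$ or $n/2\in\cQ$, and
$\eta=-1$ exactly when $n=4$ or $n/2\in\cQ$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:group}, given the proposition]
The conjugates of $T$ generate $\SL(2,\Z)$. So $G_{B_n}$ is $\Alt(D)$ or
$\Sym(D)$ according as $\varepsilon=1$ or $-1$.

For the other orbits, $T^2$ has signs $(1,\eta,\eta)$ on the three classes.
Conjugating by the quarter turn, $V^2$ has signs $(\eta,1,\eta)$. If $\eta=1$,
then $\Gamma(2)$ induces exactly $\Alt(D)^3$, and the quotient is $\Sym(3)$.
If $\eta=-1$, it realises exactly the four triples of signs with product $1$.
The quotient is then a subgroup of order $24$ of
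$\{\pm1\}\wr\Sym(3)\simeq\Sym(4)\times\{\pm1\}$ meeting the centre trivially,
so it is isomorphic to $\Sym(4)$.

Finally, if $\varepsilon=\eta=1$, the stabiliser $\langle T,V^2\rangle$ of
$\Omega_0$ acts on it by even permutations. Then $G_\Omega$ embeds in
$\Alt(D)\wr\Sym(3)$, and the two groups have the same order. The case
$\varepsilon=-1$, $\eta=1$ occurs only for $n=8$.
\end{proof}

\subsection{Counting cusps modulo $2$}

In this section $(h,w,t)$ and $(h',w',t')$ denote the parameters of the two
cylinders of a surface, in either order, and $v$ is the $2$-adic valuation.
Put $g=w\wedge w'$, $e=h'w\wedge hw'$ and $\xi=h't-ht'\in\Z/e\Z$.

The periods are generated by $(w,0)$, $(w',0)$, $(t,h)$ and $(t',h')$. So the
surface is primitive exactly when $h\wedge h'=1$ and $\xi\wedge g=1$. When
$h\wedge h'=1$, the map $\xi$ identifies the quotient of $\Z/w\Z\times\Z/w'\Z$
by $\langle(h,h')\rangle$ with $\Z/e\Z$. For given heights and widths there
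are therefore
\begin{equation}\label{eq:count}
(e/g)\,\varphi(g)\ \text{ primitive cusps, each of width }\ ww'/e.
\end{equation}
This number is odd exactly when $g\leqslant2$ and $e/g$ is odd.

For odd $N>1$ and $k\geqslant1$, let $R_k(N)$ be the number of solutions of
\[
N=2^ixy+x'y',\qquad i\geqslant k,\qquad x\wedge x'=y\wedge y'=1,
\]
with $x,y,x',y'$ odd and positive.

\begin{Lemma}\label{lem:R}
The number $R_1(N)$ is odd exactly when $N\in\cQ$. The number $R_2(N)$ is odd
exactly when $N\in\cQ$ and $N\equiv1\bmod4$. The number $R_3(N)$ is odd
exactly when $N$ is a square in $\cQ$.
\end{Lemma}

\begin{proof}
Let $r_c(N)$ count the coprime positive solutions of $N=z^2+cu^2$. The
involution $(x,y,x',y')\mapsto(y,x,y',x')$ shows that
$R_k\equiv r_{2^k}+r_{2^{k+1}}\bmod2$.

Let $N$ have $\omega$ distinct prime factors. By unique factorisation in
$\Z[\sqrt{-2}]$, we have $r_2(N)=2^{\omega-1}$ if they are all $1$ or $3$
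modulo $8$, and $r_2(N)=0$ otherwise. Using $\Z[\sqrt{-1}]$, we have
$r_4(N)=2^{\omega-1}$ if they are all $1$ modulo $4$, and $r_4(N)=0$ otherwise.
Finally $(r_8,r_{16})=(r_2,r_4)$ if $N\equiv1\bmod8$, and $r_8=r_{16}=0$
otherwise. The lemma follows, since an element of $\cQ$ is a square exactly
when it is $1$ modulo $8$.
\end{proof}

\subsection{Case when $n$ is odd}

One-cylinder cusps have odd width and play no role.

By \eqref{eq:chi}, the cusps in $\Omega_1\cup\Omega_2$ are those with $h$ and
$h'$ odd. Say $w$ is even and $w'$ odd. Then $e$ is odd, the cusp width is
divisible by $4$ exactly when $4\mid w$, and the number \eqref{eq:count} is odd
exactly when $g=1$. Hence $\eta=(-1)^{R_2(n)}$.

In $B_n$ and in $\Omega_0$ we may take $h$ even, and then $h'$ and $w'$ are odd.
The cusp width is even exactly when $v(w)>v(h)$. In that case $v(e)=v(h)$ and
$g$ is odd. By \eqref{eq:chi}, the parity of $t$, which is that of $\xi$,
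decides between $B_n$ and $\Omega_0$. So each of these receives
$(e/2g)\varphi(g)$ cusps. This number is odd exactly when $g=1$ and $v(h)=1$.
Hence $\varepsilon=(-1)^{R_3(n)}$ for both orbits, and Lemma \ref{lem:R}
concludes.

\subsection{Case when $n$ is even}

Put $N=n/2$.

\paragraph{The sign $\eta$.}
The set $\Omega_1\cup\Omega_2$ consists of the one-cylinder cusps and of the
cusps with $h$ even, $h'$ odd and $w'$ even.

One-cylinder cusps matter only if $4\mid n$. Reversing the cyclic order is an
involution on them. Its fixed points are the $\varphi(n)/2$ triples
$(b,b,n-2b)$ with $b\wedge n=1$. For $4\mid n$, this number is odd only when
$n=4$.

For the two-cylinder cusps, \eqref{eq:count} is odd exactly when
$v(w)\leqslant1$ and the odd parts of $w$ and $w'$ are coprime. The cusp width
then has valuation $v(w')$. So we count the solutions of
\[
n=2^ixy+2^jx'y',\qquad j\geqslant2,\qquad x\wedge x'=y\wedge y'=1,
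\]
with $x,y,x',y'$ odd: once with $i\geqslant1$, for $v(w)=0$, and once with
$i\geqslant2$, for $v(w)=1$. Modulo $2$ only $i=1$ remains. This gives $R_1(N)$
solutions if $N$ is odd, and none if $N$ is even, as required.

\paragraph{The sign $\varepsilon$.}
In $\Omega_0$ both heights are odd, and the cusp width is even exactly when $w$
and $w'$ are even. Then \eqref{eq:count} is odd exactly when $g=2$. So
$\varepsilon=(-1)^\nu$, where $\nu$ counts the unordered pairs
$\{(h,y),(h',y')\}$ such that
\[
hy+h'y'=N,\quad h,h'\text{ odd},\quad h\wedge h'=y\wedge y'=1,\quad y\neq y'.
\]
If $N$ is odd, $\nu=R_1(N)$. If $N=2$, $\nu=0$.

Let $N>2$ be even, so that $y$ and $y'$ are odd. Allowing $y=y'=1$ adds
$\varphi(N)/2$ pairs. On the enlarged set, exchanging $h$ with $y$ and $h'$
with $y'$ is an involution. Its fixed points are the pairs
$\{(y,y),(y',y')\}$ with $y^2+y'^2=N$ and the pairs $\{(h,y),(y,h)\}$ with
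$2hy=N$.

If $4\mid N$ there are no fixed points, so $\nu\equiv\varphi(N)/2$, which is
odd only for $N=4$. If $N=2M$, where $M>1$ is odd with $\omega$ distinct prime
factors, then
\[
\nu\equiv\varphi(M)/2+r_4(M)+2^{\omega-1}\bmod2.
\]
For $\omega>1$ all three terms are even. For $\omega=1$ the last term and
exactly one of the first two are odd. So $\nu$ is even.

This proves Proposition \ref{prn:signs}, and with it Theorem \ref{thm:group}.

\section{Independence of the orbits}\label{sec:joint}

\begin{Lemma}\label{lem:distinct}
Distinct orbits with $n\geqslant5$ are not isomorphic as $\SL(2,\Z)$-sets.
\end{Lemma}

\begin{proof}
Suppose two distinct orbits, with $n\leqslant n'$ squares, are isomorphic. By
Theorem \ref{thm:maximal}, both or neither are of type $B$, so $n<n'$. An odd
prime divides some cusp width of an orbit exactly when it is at most the
number of squares \cite[\S\,4]{HL2}. So there is no prime in $(n,n']$.

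We claim that there is a prime $P$ with $n'/2<P<n$. For $n'\geqslant11$ the
interval $(n'/2,n']$ contains two primes \cite{Ra}, and we take the smaller.
For $n'\leqslant10$, Theorem \ref{thm:orbits} leaves only the pair $C_8$, $A_9$,
and we take $P=7$.

Apply \S\,\ref{sec:sigma} to both orbits with this $P$. The set $\Sigma$ is
defined by cusp widths, so the isomorphism preserves its cardinality and its
largest cusp width $rP$. For types $A$ and $C$ we have $r=m$. For type $B$, the
odd part of $r$ is $m_0$, and $|\Sigma|=2^{s-1}\sigma(m_0)P$ then gives $s$. In
both cases $m$ is determined, so $n=n'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
Let $H$ be the group of matrices in $\Gamma(2)$ that induce even permutations
on all the classes of the given orbits. It is normal in $\SL(2,\Z)$, and it
contains the commutator subgroup of $\Gamma(2)$. By Proposition \ref{prn:alt},
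on each orbit it induces the full product of the alternating groups of the
classes.

If the theorem fails, two factors belonging to different orbits are therefore
linked. They have the same degree $D$, and $D\neq6$ because only $A_5$ has
$D=6$. So the link comes from a bijection between the two classes. This gives
two surfaces in different orbits whose stabilisers satisfy
$\Gamma\cap H=\Gamma'\cap H$.

The normaliser of this group in $\SL(2,\Z)$ contains $\Gamma$. It does not
contain $H$, since a point stabiliser is not normal in $\Alt(D)$. But by
Theorem \ref{thm:maximal}, every subgroup strictly containing $\Gamma$ contains
$\Gamma(2)$. So the normaliser is $\Gamma$, and by symmetry it is also
$\Gamma'$. This contradicts Lemma \ref{lem:distinct}.
\end{proof}

\end{document}
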